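\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\re}{r_{\mathrm{eff}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\diag}{diag}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}

\begin{document}

\title[Sample eigenvectors and eigenspaces]{Sample eigenvectors and eigenspaces:\\ a short proof of the optimal error bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\tilde M$ be the sample covariance matrix of $n$ independent copies of a centered random vector with covariance $M$. Tran and Vu recently bounded, from above and from below, the distance between an eigenvector or a leading eigenspace of $\tilde M$ and that of $M$. Their bounds match up to a constant factor, and the number of samples they need is linear in the effective rank.

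We give a short, self-contained proof. It consists of one resolvent identity, one supermartingale and elementary moment estimates. It treats eigenvectors and eigenspaces together, for $8$-wise independent coordinates, and gives smaller constants. One error term in the original lower bounds needs a correction when $\lambda_1/\lambda_p$ is large, as we show by examples.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The general problem}
Let $X$ be a centered random vector in $\R^d$ with covariance matrix $M$. From independent copies $X_1,\dots,X_n$ of $X$ we form
\[
\tilde M:=\frac1n\sum_{k=1}^nX_kX_k^\top,\qquad E:=\tilde M-M .
\]
Write $\lambda_1\ge\dots\ge\lambda_d$ for the eigenvalues of $M$ and $u_1,\dots,u_d$ for orthonormal eigenvectors, and put $\Pi_p:=\sum_{i\le p}u_iu_i^\top$. A tilde marks the same objects for $\tilde M$. The accuracy of principal component analysis is measured by
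\[
\|\tilde u_p\tilde u_p^\top-u_pu_p^\top\|\qquad\text{and}\qquad\|\tilde\Pi_p-\Pi_p\| .
\]

For fixed $d$, the behavior of these errors goes back to Anderson \cite{An}. In high dimension two parameters matter: the effective rank $\re:=\tr M/\lambda_1$, and the ratio $g$ of $\lambda_p$ to the relevant spectral gap. Suppose for this discussion that $\lambda_1/\lambda_p$ and the number of eigenvalues near $\lambda_p$ are bounded. The Davis--Kahan theorem \cite{DK}, with the bound of Koltchinskii and Lounici \cite{KL} on $\|E\|$, gives an error $O(g\sqrt{\re/n})$. The relative perturbation theory of Jirak and Wahl \cite{JW1} improves the product $g\sqrt{\re}$ to the sum $g+\sqrt{\re}$ when $n\gg\re^2+g^2$; see \cite[Section 5.1]{TV}.

Tran and Vu \cite{TV} showed that $(g+\sqrt{\re})/\sqrt n$ is both an upper and a lower bound once $n\ge Cg\max\{\re,g\}$. They expand a contour integral into an infinite series, sort its terms by combinatorial type, and bound each type with lemmas from their earlier work. They also need a separate count of the eigenvalues inside the contour, a quoted bound on $\|E\|$, and long moment computations in coordinates.

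For the leading eigenvector, Dinh, Le and Ho \cite{DLH} have since given another argument, which also reaches smaller $n$. It uses a Schur complement, deletion of one and of two samples, smooth cutoffs of the resolvent, Cauchy's formula, and the covariance theorem of Srivastava and Vershynin \cite{SV}.

\head{Main results.}
We reprove the main results of \cite{TV}: the Upper Bound Theorem, the Lower Bound Theorem, and their versions for eigenspaces \cite[Theorems 2.4, 2.5, 3.4, 3.5]{TV}. All parameters may be unbounded, and the dependence on them is explicit. The proof has three steps.
\begin{enumerate}
\item A resolvent identity shows that the error differs from its first-order approximation by a small multiple of itself plus a single expression $w$, quadratic in $E$ (Lemma \ref{lem:det}). This only requires a weighted norm $\eta$ of $E$ to be at most $1/6$.
\item A supermartingale bounds $\eta$ (Lemma \ref{lem:norm}).
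\item The expression $w$ is built from sums over pairs of samples, and orthogonality bounds its second moment (Lemma \ref{lem:quad}).
\end{enumerate}
The first-order term is an average of independent matrices, so Markov's inequality gives the upper bound and the Paley--Zygmund inequality gives the lower bound. We quote only textbook facts. Section \ref{sec:remarks} compares our statements with the original ones, two of which need a correction, and credits the ideas that we borrow.

\head{The model.}
As in \cite{TV}, $X=M^{1/2}Y$. The coordinates $y_k$ of $Y$ are $8$-wise independent, have mean $0$ and variance $1$, and satisfy $\E\exp(y_k^2/K)\le2$ for some $K\ge1$.

\head{Structure of the paper.}
After an illustration, we state the results in Sections \ref{sec:vec}--\ref{sec:order} and discuss them in Section \ref{sec:remarks}. The proof occupies Sections \ref{sec:strategy}--\ref{sec:lower}. Two routine verifications are in the appendices.

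\head{Notation.}
The operator and Frobenius norms are $\|\cdot\|$ and $\|\cdot\|_F$, and $\preceq$ is the positive semidefinite order. We put $\delta_j:=\lambda_j-\lambda_{j+1}$, $\delta_0:=\infty$ and $\kappa_j:=\lambda_1/\lambda_j$. Throughout, $1\le p<d$ and the gap under consideration is positive.

\subsection{Treatment of the leading eigenvector}
In the simplest case the results read as follows. Let $X$ be Gaussian, with a bounded number of eigenvalues above $\lambda_1/2$, and put $g=\lambda_1/\delta_1$. If $\re+g\ge C$ and $n\ge Cg\max\{\re,g\}$, then
\[
\|\tilde u_1\tilde u_1^\top-u_1u_1^\top\|\quad\text{has order}\quad\frac{\lambda_1}{\sqrt n\,\delta_1}+\sqrt{\frac{\re}{n}} .
\]
The first term comes from the nearest eigenvalue and the second from the rest of the spectrum. Corollary \ref{cor:order} gives the precise statement.

\section{Results for a general eigenvector}\label{sec:vec}

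Let $\delta_{(p)}:=\min\{\delta_{p-1},\delta_p\}$, and let $\gamma_p\in\{p-1,p+1\}$ satisfy $|\lambda_p-\lambda_{\gamma_p}|=\delta_{(p)}$. Define
\[
I_p:=\{j:|\lambda_j-\lambda_p|<\lambda_p/2\},\qquad r:=|I_p|,
\]
\[
S^{(i,j)}:=(u_i^\top Y)(u_j^\top Y),\qquad s_i:=\frac{\sum_j\lambda_j\Var S^{(i,j)}}{\tr M}.
\]
The required sample size and the size of the error are expressed through
\begin{equation}\label{eq:Nb}
N:=\max\Big\{\re\frac{r\lambda_p}{\delta_{(p)}},\ \Big(\frac{r\lambda_p}{\delta_{(p)}}\Big)^2\Big\},\qquad
b:=\kappa_p\sqrt{\re}+\frac{\sqrt r\,\lambda_p}{\delta_{(p)}} .
\end{equation}

\begin{theorem}[Upper bound]\label{thm:upper}
Let $t>0$ and $n\ge(600K\kappa_pt)^2N$. With probability at least $1-2r/t^2$,
\[
\|\tilde u_p\tilde u_p^\top-u_pu_p^\top\|\le6Kt\,\frac b{\sqrt n}.
\]
\end{theorem}

\begin{theorem}[Lower bound]\label{thm:lower}
Let $t>0$, $C'\ge15$ and $n\ge(40C'K\kappa_pt)^2N$. With probability at least $\frac18-2r/t^2$,
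\[
\|\tilde u_p\tilde u_p^\top-u_pu_p^\top\|\ge\frac14\bigg[\sqrt{\Var S^{(p,\gamma_p)}}\,\frac{\lambda_p}{\sqrt n\,\delta_{(p)}}+\sqrt{\frac{s_p}{\kappa_p}}\sqrt{\frac{\re}n}\bigg]-\frac{Kt}{\sqrt n}-\frac{24Kt}{C'}\,\frac b{\sqrt n}.
\]
If $\lambda_{\gamma_p}\ge\lambda_p/2$, the term $Kt/\sqrt n$ can be replaced by $Kt/(\kappa_p\sqrt n)$.
\end{theorem}

\section{Perturbation of eigenspaces}\label{sec:space}

For $\Pi_p$, let $I_{[p]}:=\{j:\lambda_j\ge\lambda_p/2\}$ and $r:=|I_{[p]}|$. Define $N$ and $b$ by \eqref{eq:Nb}, with this $r$ and with $\delta_p$ in place of $\delta_{(p)}$.

\begin{theorem}[Upper bound]\label{thm:upperPi}
Let $t>0$ and $n\ge(600K\kappa_pt)^2N$. With probability at least $1-2r/t^2$,
\[
\|\tilde\Pi_p-\Pi_p\|\le6Kt\,\frac b{\sqrt n}.
\]
\end{theorem}

\begin{theorem}[Lower bound]\label{thm:lowerPi}
Let $t>0$, $C'\ge15$ and $n\ge(40C'K\kappa_pt)^2N$. With probability at least $\frac18-2r/t^2$,
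\[
\|\tilde\Pi_p-\Pi_p\|\ge\frac14\bigg[\sqrt{\Var S^{(p,p+1)}}\,\frac{\lambda_p}{\sqrt n\,\delta_p}+\max_{i\le p}\sqrt{\frac{s_i}{\kappa_i}}\sqrt{\frac{\re}n}\bigg]-\frac{Kt}{\sqrt n}-\frac{24Kt}{C'}\,\frac b{\sqrt n}.
\]
\end{theorem}

\section{Order of magnitude and consistency}\label{sec:order}

From now on we treat the two problems together, with the following dictionary.
\[
\begin{array}{l|cccc}
&J&\mathcal I&\delta&\gamma\\\hline
\text{eigenvector}&\{p\}&I_p&\delta_{(p)}&\gamma_p\\
\text{eigenspace}&\{1,\dots,p\}&I_{[p]}&\delta_p&p+1
\end{array}
\]
In both cases $J\subseteq\mathcal I$ and $r=|\mathcal I|$. We write
\[
P:=\sum_{i\in J}u_iu_i^\top,\qquad\theta:=\|\tilde P-P\|,\qquad g:=\lambda_p/\delta\ge1,\qquad\kappa:=\kappa_p .
\]
Then $N=rg\max\{\re,rg\}$ and $b=\kappa\sqrt{\re}+\sqrt r\,g$.

\begin{corollary}\label{cor:order}
Given $K,r,\kappa$ and $c,\epsilon>0$, there are positive constants $C_0,\dots,C_3$ such that the following holds for $n\ge C_3\,g\max\{\re,g\}$. With probability at least $1-\epsilon$,
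\[
\theta\le C_1\,\frac{g+\sqrt{\re}}{\sqrt n}.
\]
If moreover $\Var S^{(p,\gamma)}\ge c$, $s_p\ge c$ and $\re+g\ge C_0$, then with probability at least $1/16$,
\[
\theta\ge C_2\,\frac{g+\sqrt{\re}}{\sqrt n}.
\]
\end{corollary}

The term $g$ dominates in the small and medium effective rank regimes of \cite{TV}, and $\sqrt{\re}$ dominates in the large one. Under the hypotheses of the corollary, with $K,r,\kappa,c$ fixed, $\theta\to0$ in probability exactly when $(g^2+\re)/n\to0$.

\section{Remarks}\label{sec:remarks}

\subsection{Comparison with the original statements}
The four theorems in \cite{TV} have the same form as ours. They have $280$ and $900$ where we have $6$ and $24$, they assume $C'>24$, and they lose at least $e^{-4\re t^2}+2r^2/t^2$ in probability where we lose $2r/t^2$. The one other difference is the middle term of the lower bounds, which is $4Kt/(\kappa_p\sqrt n)$ in \cite{TV}.

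Our theorems therefore imply both upper bounds as stated there. They imply both lower bounds when $\kappa_p\le4$, in particular for $p=1$. They imply the lower bound for eigenvectors for every $\kappa_p$ if $\lambda_{\gamma_p}\ge\lambda_p/2$, a condition that is used in \cite[Section 8]{TV}.

Beyond these cases the factor $1/\kappa_p$ cannot be kept in general. Take $Y$ Gaussian, $M=\diag(\kappa,1,0)$, $p=2$ and $t=20$, and choose first $\kappa$ and then $C'$ large. Both original lower bounds would give $\P(\sqrt n\,\theta\ge1/5)\ge1/12$ for all large $n$. But $\tilde\Pi_2=\Pi_2$ almost surely for $n\ge2$. For the eigenvector, Theorem \ref{thm:lin} and \eqref{eq:nu} below show that $\sqrt n\,\theta$ is within $o_{\P}(1)$ of a variable with second moment $\kappa/(\kappa-1)^2$, which is arbitrarily small.

For eigenspaces, the condition $\lambda_{p+1}\ge\lambda_p/2$ does not help. Take $M=\diag(\kappa,\dots,\kappa,1,\frac12)$ of size $p+1$, with $p$ large and $t=20p^{3/2}$. For large $\kappa$ and $C'$ the original bound on $\sqrt n\,\theta$ exceeds $\sqrt{p-1}/5$, while the corresponding second moment is at most $3$.

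The correction has no effect on orders of magnitude when $\kappa_p$ is bounded.

\subsection{Small samples}
For small effective rank, \cite[Theorems 2.1 and 3.1]{TV} state bounds of order $\min\{g/\sqrt n,1\}$ with no condition on $n$. The upper bound follows from Corollary \ref{cor:order} and $\theta\le1$. The lower bound is derived in \cite[Appendix A]{TV} only for $n\ge Cg^2$, and we also prove it only in that range.

It is false without some further condition. Let $n=1$ and $M=\diag(1,1-\delta)$. Let $y_1$ be a random sign, and let $y_2$ be $0$ with probability $0.99$ and $\pm10$ otherwise. Then $\theta=0$ with probability $0.99$, however small $\delta$ is. For $p=1$ and large $\re$, the range of small $n$ is settled in \cite[Theorem 3.1]{DLH}.

\subsection{The assumption on $Y$}
The bound on $\|E\|$ quoted in \cite{TV} is a theorem about sub-Gaussian \emph{vectors}. An $8$-wise independent vector of signs can be supported on polynomially many points \cite{ABI}, and then its sub-Gaussian norm grows with $d$. Our proof avoids this issue, since it uses only $\E YY^\top=I$ and the two inequalities of Lemma \ref{lem:mom}.

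\subsection{Origin of the ideas}
The weighted norm $\eta$ is due to Wahl \cite{Wa} and to Jirak and Wahl \cite{JW2}. So is its use to locate the eigenvalues and to absorb error terms, as in \eqref{eq:absorb}. Their linearization \cite[Proposition 1]{JW2} has a remainder of order $\eta^2$. When $n$ is of order $g\re$, this gives only a small constant, whereas $\theta$ can tend to $0$. Lemma \ref{lem:det} keeps the second-order term explicit for this reason. That this term is small by cancellation was observed in \cite{TV}, where its main part is called $y$. The Paley--Zygmund inequality serves the same purpose in \cite{TV,DLH} as it does here.

Lemma \ref{lem:norm} is a variant of the barrier method of Batson, Spielman and Srivastava \cite{BSS}, which was randomized in \cite{SV} and refined in \cite{CT}. Here the barrier moves deterministically and the potential is truncated, so that one argument covers both edges of the spectrum. Related norm bounds under moment assumptions on linear forms are in \cite{Ti,AZ,JMSW}.

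\section{The general strategy}\label{sec:strategy}

\subsection{A few important parameters}
Put $Q:=I-P$ and $\tilde Q:=I-\tilde P$, and define
\[
H:=\sum_jh_ju_ju_j^\top,\qquad h_j:=\begin{cases}\delta,&j\in J,\\|\lambda_j-\lambda_p|,&j\notin J.\end{cases}
\]
Equivalently, $h_j=\max\{\delta,\min_{i\in J}|\lambda_j-\lambda_i|\}$. Hence
\begin{equation}\label{eq:h}
|h_j-h_k|\le|\lambda_j-\lambda_k|\ \text{ for all }j,k,\qquad|\lambda_i-\lambda_j|\ge h_j\ge\delta\ \text{ for }i\in J,\ j\notin J .
\end{equation}
The first-order term $L$ is given by
\[
R_i:=\sum_{j\notin J}\frac{u_ju_j^\top}{\lambda_i-\lambda_j},\qquad\ell_i:=R_iEu_i\quad(i\in J),\qquad L:=\sum_{i\in J}\ell_iu_i^\top .
\]
The remainder will be controlled by
\[
\eta:=\|H^{-1/2}EH^{-1/2}\|,\qquad w^2:=\frac1\delta\sum_{i\in J}\|H^{-1/2}QE\ell_i\|^2 .
\]
All four theorems come from the next statement.

\begin{theorem}\label{thm:lin}
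Put $\tau:=K\kappa\sqrt{N/n}$, and suppose that $t\ge1$ and $\tau t\le1/600$. With probability at least $1-2r/t^2$,
\[
\theta\le6t\,\frac{Kb}{\sqrt n}\qquad\text{and}\qquad\big|\theta-\|L\|\big|\le765\,\tau t^2\,\frac{Kb}{\sqrt n}.
\]
\end{theorem}

The first inequality is Theorems \ref{thm:upper} and \ref{thm:upperPi}, which are vacuous for $t<1$.

\subsection{Comparing the error with its first-order term}
We use two standard facts \cite{SS}. The ordered eigenvalues of a symmetric matrix are monotone with respect to $\preceq$. Also, $\theta=\|\tilde QP\|=\|\tilde PQ\|$, because $P$ and $\tilde P$ are orthogonal projections of equal rank.

\begin{lemma}\label{lem:det}
If $\eta\le1/6$, then $\big|\theta-\|L\|\big|\le3\sqrt r\,\eta\,\theta+3w$.
\end{lemma}

\begin{proof}
We have $M-\eta H\preceq\tilde M\preceq M+\eta H$. By \eqref{eq:h}, both sequences $\lambda_j\pm\eta h_j$ are nonincreasing in $j$. Therefore $|\tilde\lambda_j-\lambda_j|\le\eta h_j$ for all $j$. Fix $i\in J$ and put $R:=R_i$. By \eqref{eq:h} again, $\|H^{1/2}RH^{1/2}\|\le1$, and
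\[
\tilde R:=\sum_{j\notin J}\frac{\tilde u_j\tilde u_j^\top}{\lambda_i-\tilde\lambda_j}\qquad\text{satisfies}\qquad\|\tilde R\|\le\frac6{5\delta}.
\]
Since $\tilde R(\lambda_iI-\tilde M)=\tilde Q$, we have $\tilde R(\lambda_iI-M)=\tilde Q+\tilde RE$. Multiplying on the right by $u_i$, and then by $R$, gives
\begin{equation}\label{eq:res}
\tilde Qu_i=-\tilde REu_i,\qquad\tilde RQ=\tilde QR+\tilde RER .
\end{equation}
The second identity yields
\begin{equation}\label{eq:absorb}
\|\tilde RH^{1/2}\|\le\|\tilde RPH^{1/2}\|+\|RH^{1/2}\|+\|\tilde RERH^{1/2}\|\le\frac6{5\sqrt\delta}+\frac1{\sqrt\delta}+\eta\|\tilde RH^{1/2}\|,
\end{equation}
so $\|\tilde RH^{1/2}\|\le3/\sqrt\delta$.

Now write $\tilde R=\tilde RP+\tilde RQ$ in the first identity of \eqref{eq:res}, and substitute the second. The result is
\begin{equation}\label{eq:key}
\tilde Qu_i+\ell_i=\tilde P\ell_i-\tilde RPE(u_i+\ell_i)-\tilde RQE\ell_i .
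\end{equation}
We have $\|H^{1/2}\ell_i\|\le\eta\sqrt\delta$. Hence $\|\ell_i\|\le\eta$ and $\|PE(u_i+\ell_i)\|\le\eta(1+\eta)\delta\le\frac76\eta\delta$. As $\ell_i=Q\ell_i$, the first term on the right of \eqref{eq:key} has norm at most $\eta\theta$. As $\tilde RP=\tilde R\tilde QP$, the second has norm at most $\frac75\eta\theta$. The third has norm at most $3\delta^{-1/2}\|H^{-1/2}QE\ell_i\|$.

Taking the $\ell^2$ norm over $i\in J$, we obtain $\|\tilde QP+L\|_F\le3\sqrt r\,\eta\theta+3w$. The lemma follows because $\|\tilde QP\|=\theta$.
\end{proof}

\section{Completion of the proof of the upper bound}\label{sec:upper}

\subsection{Preliminary estimates}
Put $Z:=YY^\top-I$. Let $Z_1,\dots,Z_n$ be the copies of $Z$ given by the samples, and let $F:=\frac1n\sum_kZ_k$. Then $E=M^{1/2}FM^{1/2}$. The following routine bounds are checked in Appendix \ref{app:mom}.

\begin{lemma}\label{lem:mom}
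For every $d\times d$ matrix $A$ and all unit vectors $u,v$,
\begin{align}
\Var(Y^\top AY)&\le2K^2\|A\|_F^2,\label{eq:m2}\\
\E(u^\top Zv)^4&\le(13K)^4.\label{eq:m4}
\end{align}
\end{lemma}

In particular, $\E(u^\top Zv)^2\le2K^2\|u\|^2\|v\|^2$ for all vectors $u,v$, and $\Var S^{(i,j)}\le2K^2$.

Let $\Sigma:=H^{-1}M$, with eigenvalues $\lambda_j/h_j$. We have $h_j\ge\delta$ for all $j$, $h_j\ge\lambda_p/2$ for $j\notin\mathcal I$, and $\lambda_j\le\frac32\lambda_p$ for $j\in\mathcal I\setminus J$. Splitting each sum according to whether $j\in\mathcal I$ gives
\begin{gather}
g\le\|\Sigma\|\le\kappa g,\qquad\tr\Sigma\le\kappa(rg+2\re)\le3\kappa\max\{\re,rg\},\notag\\
\sum_{j\notin J}\frac{\lambda_j^2}{h_j^2}\le\frac94rg^2+4\kappa^2\re\le4b^2,\qquad
\sum_{j\notin J}\frac{\lambda_p\lambda_j}{h_j^2}\le\frac32rg^2+4\kappa\re\le4b\min\{b,\sqrt N\}.\label{eq:sums}
\end{gather}
The last step holds because $b$ and $\sqrt N$ are each at least $\max\{\sqrt r\,g,\sqrt{\re}\}$. Since $\max\{\re,rg\}^2\le N\re\le Nb^2$, the first line implies
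\begin{equation}\label{eq:Sigma}
r\|\Sigma\|\tr\Sigma\le3\kappa^2N,\qquad(\tr\Sigma)^2\le9\kappa^2Nb^2 .
\end{equation}
In the rest of this section, $t$ and $\tau$ are as in Theorem \ref{thm:lin}.

\subsection{Estimation of $\eta$}

\begin{lemma}\label{lem:norm}
For every deterministic $D\succeq0$ and $0<x\le\|D\|$,
\[
\P\big(\|D^{1/2}FD^{1/2}\|>x\big)\le\frac{320K^2\|D\|\tr D}{nx^2}.
\]
\end{lemma}

\begin{proof}
We may assume that $D\succ0$, by considering $D+sI$ and letting $s\downarrow0$. Put $a:=x/(2\|D\|)$ and $T:=a/(40K^2)\le1/4$. For a symmetric matrix $A$, let
\[
\phi(A):=\min\{\tr A^{-1},T\}\ \text{ if }A\succ0,\qquad\phi(A):=T\ \text{ otherwise}.
\]
We claim that, for either sign,
\begin{equation}\label{eq:super}
\E\,\phi(A+aI\pm Z)\le\phi(A).
\end{equation}
This is trivial if $\phi(A)=T$. Otherwise put $B:=(A+aI)^{-1}$. From $A^{-1}-B=aA^{-1}B\succeq aB^2$ we get
\begin{equation}\label{eq:gain}
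\tr B+a\tr B^2\le\phi(A)<T .
\end{equation}
Write $A+aI\pm Z=B^{-1/2}(I-V)B^{-1/2}$, where $V:=\mp B^{1/2}ZB^{1/2}$. The polynomial $1+v+2v^2$ is positive, and it is at least $1/(1-v)$ for $|v|\le1/2$. Hence
\[
\phi(A+aI\pm Z)\le\tr\big(B(I+V+2V^2)\big)+T\,\mathbf 1_{\{\|V\|>1/2\}} .
\]
We take expectations. First, $\E V=0$. Next, by \eqref{eq:m2} and the Cauchy--Schwarz inequality,
\begin{align*}
\E\tr(BV^2)&=\E\big[(Y^\top B^2Y)(Y^\top BY)\big]-\tr B^3\\
&\le\tr B^2\tr B+2K^2\|B^2\|_F\|B\|_F\le3K^2T\tr B^2 .
\end{align*}
Finally, $\|V\|\le\max\{Y^\top BY,\|B\|\}$ and $\|B\|\le\tr B\le1/4$. So $\|V\|>1/2$ forces $Y^\top BY-\tr B>1/4$, which has probability at most $32K^2\tr B^2$ by \eqref{eq:m2}. Altogether, the left side of \eqref{eq:super} is at most $\tr B+38K^2T\tr B^2$. By \eqref{eq:gain}, this proves the claim.

Apply \eqref{eq:super} $n$ times, starting from $A_0:=\frac{nx}2D^{-1}$ and ending at $A_n:=A_0+naI\pm nF$. By Markov's inequality,
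\[
\P(A_n\not\succ0)\le\frac{\phi(A_0)}T\le\frac{160K^2\|D\|\tr D}{nx^2}.
\]
If $A_n\succ0$, then $\mp D^{1/2}FD^{1/2}\preceq\frac x2I+aD\preceq xI$. A union bound over the two signs completes the proof.
\end{proof}

We have $\eta=\|\Sigma^{1/2}F\Sigma^{1/2}\|$. Take $D=\Sigma$ and $x=40\tau t/\sqrt r$, which is at most $1/15$ and so at most $\|\Sigma\|$. By \eqref{eq:Sigma},
\begin{equation}\label{eq:eta}
\P\big(\eta>40\tau t/\sqrt r\big)\le\frac3{5t^2}.
\end{equation}

\subsection{Estimation of $w$}

\begin{lemma}\label{lem:quad}
Let $u,v$ be orthonormal, and let $B$ be symmetric with $Bu=0$. Then
\[
\E(v^\top FBFu)^2\le\frac{12K^4\|B\|_F^2}{n^2}+\frac{(13K)^4(\tr|B|)^2}{n^3}.
\]
\end{lemma}

\begin{proof}
We have $n^2v^\top FBFu=\sum_{k,l}\xi_{kl}$, where $\xi_{kl}:=v^\top Z_kBZ_lu$. If $k\ne l$, then $\xi_{kl}$ has mean zero in each of $Z_k$ and $Z_l$ separately. It is therefore orthogonal to every term of the sum except itself and $\xi_{lk}$. The terms $\xi_{kk}$ are independent, so
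\[
n^4\,\E(v^\top FBFu)^2\le2n^2\,\E\xi_{12}^2+n^2(\E\xi_{11})^2+n\,\E\xi_{11}^2 .
\]
Two applications of \eqref{eq:m2} give $\E\xi_{12}^2\le2K^2\E\|BZu\|^2\le4K^4\|B\|_F^2$.

Since $v^\top Bu=v^\top u=0$, the mean $\E\xi_{11}$ is the covariance of $Y^\top BY$ and $Y^\top vu^\top Y$. By \eqref{eq:m2}, its square is at most $4K^4\|B\|_F^2$.

Finally, write $B=\sum_j\beta_je_je_j^\top$ with orthonormal $e_j$. Then $\xi_{11}=\sum_j\beta_j(v^\top Z_1e_j)(e_j^\top Z_1u)$, and \eqref{eq:m4} bounds its $L^2$ norm by $(13K)^2\sum_j|\beta_j|$.
\end{proof}

With $B_i:=M^{1/2}R_iM^{1/2}$, the definition of $w$ reads
\[
w^2=\sum_{i\in J}\sum_{j\notin J}\frac{\lambda_i}{h_i}\,\frac{\lambda_j}{h_j}\,(u_j^\top FB_iFu_i)^2 .
\]
Here $B_iu_i=0$. By \eqref{eq:h} and \eqref{eq:sums}, $\|B_i\|_F^2\le4b^2$ and $\tr|B_i|\le\tr\Sigma$. By \eqref{eq:Sigma} and $\tau\le1/600$,
\[
(13K)^4(\tr\Sigma)^2/n\le9\cdot13^4\tau^2K^2b^2\le K^4b^2 .
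\]
So Lemma \ref{lem:quad} gives $\E(u_j^\top FB_iFu_i)^2\le49K^4b^2/n^2$. The weights in the double sum add up to at most $r\|\Sigma\|\tr\Sigma\le3\kappa^2N$. Thus $\E w^2\le147\tau^2K^2b^2/n$, and
\begin{equation}\label{eq:w}
\P\big(w>15\tau tKb/\sqrt n\big)\le\frac2{3t^2}.
\end{equation}

\subsection{Estimation of $L$}
For $i\in J$ and $j\notin J$, put $c_{ij}:=\sqrt{\lambda_i\lambda_j}/(\lambda_i-\lambda_j)$. Then $\ell_i=\sum_{j\notin J}c_{ij}(u_j^\top Fu_i)u_j$, and
\begin{equation}\label{eq:nu}
\nu_i^2:=\E\|\ell_i\|^2=\frac1n\sum_{j\notin J}c_{ij}^2\Var S^{(i,j)} .
\end{equation}
We have $c_{ij}^2\le c_{pj}^2=\lambda_p\lambda_j/h_j^2$. Indeed, if $i\ne p$, then $\lambda_i\ge\lambda_p>\lambda_j$, and $x/(x-\lambda_j)^2$ is decreasing for $x>\lambda_j$. So \eqref{eq:sums} gives
\begin{equation}\label{eq:c}
\sum_{j\notin J}c_{ij}^2\le4b\min\{b,\sqrt N\}.
\end{equation}
Hence $\E\|L\|_F^2\le8rK^2b^2/n$, and
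\begin{equation}\label{eq:L}
\P\big(\|L\|>4tKb/\sqrt n\big)\le\frac r{2t^2}.
\end{equation}

\subsection{Putting things together}
The events in \eqref{eq:eta}, \eqref{eq:w} and \eqref{eq:L} have total probability at most $2r/t^2$. Outside them $\eta\le1/15$, and Lemma \ref{lem:det} gives
\[
\big|\theta-\|L\|\big|\le120\tau t\,\theta+45\tau t\,\frac{Kb}{\sqrt n}.
\]
Since $120\tau t\le1/5$, it follows that $\theta\le\frac54\big(4t+\frac3{40}\big)Kb/\sqrt n\le6tKb/\sqrt n$. Inserting this bound on the right proves the second inequality of Theorem \ref{thm:lin}. \qed

\section{Completion of the proof of the lower bound}\label{sec:lower}

We prove Theorems \ref{thm:lower} and \ref{thm:lowerPi}. They are vacuous unless $t>4\sqrt r$, so we assume this. Their hypothesis gives $\tau t\le1/(40C')\le1/600$, so Theorem \ref{thm:lin} applies.

\head{Bounding $\|L\|$ from below.}
Choose $i\in J$ for which $\nu:=\nu_i$ is largest. The vector $\ell_i$ is the average of $n$ independent copies of the centered vector $\zeta:=\sum_{j\notin J}c_{ij}(u_j^\top Zu_i)u_j$. Expanding the fourth power of its norm gives
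\[
\E\|\ell_i\|^4\le3\nu^4+n^{-3}\,\E\|\zeta\|^4 .
\]
By Minkowski's inequality, \eqref{eq:m4} and \eqref{eq:c}, we have $(\E\|\zeta\|^4)^{1/2}\le676K^2b\sqrt N$.

If $\nu^4>8n^{-3}\E\|\zeta\|^4$, the Paley--Zygmund inequality gives
\[
\P\Big(\|\ell_i\|^2\ge\frac38\nu^2\Big)\ge\frac{(5/8)^2}{3+1/8}=\frac18 .
\]
Otherwise
\[
\frac38\nu^2\le\frac{720K^2b\sqrt N}{n^{3/2}}=4\cdot\frac1{\kappa\sqrt n}\cdot\frac{180\tau Kb}{\sqrt n}\le\Big(\frac1{\kappa\sqrt n}+\frac{180\tau Kb}{\sqrt n}\Big)^2 .
\]
In either case, with probability at least $1/8$,
\[
\|L\|\ge\|\ell_i\|\ge\sqrt{3/8}\,\nu-\frac1{\kappa\sqrt n}-\frac{180\tau Kb}{\sqrt n}.
\]
We combine this with Theorem \ref{thm:lin}, noting that $(765+180)\tau t^2\le24t/C'$. With probability at least $\frac18-2r/t^2$,
\begin{equation}\label{eq:low}
\theta\ge\sqrt{3/8}\,\nu-\frac1{\kappa\sqrt n}-\frac{24Kt}{C'}\,\frac b{\sqrt n}.
\end{equation}

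\head{Bounding $\nu$ from below.}
It remains to compare $\nu$ with the two main terms,
\[
\alpha_1:=\sqrt{\Var S^{(p,\gamma)}}\,\frac g{\sqrt n},\qquad\alpha_2:=\max_{i\in J}\sqrt{\frac{s_i}{\kappa_i}}\sqrt{\frac{\re}n}.
\]
The term $(i,j)=(p,\gamma)$ of \eqref{eq:nu} shows that $\alpha_1\le\sqrt2\,\nu$ if $\lambda_\gamma\ge\lambda_p/2$. If instead $\lambda_\gamma<\lambda_p/2$, then $g<2$ and $\alpha_1\le2\sqrt2K/\sqrt n$.

Since $|\lambda_i-\lambda_j|\le\lambda_1$, for every $i\in J$ we have
\[
\frac{s_i\re}{\kappa_i}=\sum_j\frac{\lambda_i\lambda_j}{\lambda_1^2}\Var S^{(i,j)}\le n\nu^2+2K^2\sum_{j\in J}\frac{\lambda_i\lambda_j}{\lambda_1^2}.
\]
The last sum is at most $r$, so $\alpha_2\le\nu+\sqrt{2r}K/\sqrt n$. As $(1+\sqrt2)/4<\sqrt{3/8}$, we obtain
\[
\frac{\alpha_1+\alpha_2}4+\frac1{\kappa\sqrt n}\le\sqrt{3/8}\,\nu+\frac{3K\sqrt r}{\sqrt n}\le\sqrt{3/8}\,\nu+\frac{Kt}{\sqrt n}.
\]
With \eqref{eq:low}, this proves the displayed bounds of both theorems.

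If $J=\{p\}$, the sum over $j\in J$ equals $\kappa^{-2}$, so $\alpha_2\le\nu+\sqrt2K/(\kappa\sqrt n)$. If also $\lambda_\gamma\ge\lambda_p/2$, the previous display therefore holds with $Kt/(\kappa\sqrt n)$ as its last term. This is the final assertion of Theorem \ref{thm:lower}. \qed

\appendix

\section{Derivation of Corollary \ref{cor:order}}

We have $N\le r^2g\max\{\re,g\}$ and $b\le(\kappa+\sqrt r)(g+\sqrt{\re})$. The upper bound follows on taking $t=\sqrt{2r/\epsilon}$.

For the lower bound take $t=6\sqrt r$, so that $\frac18-2r/t^2>\frac1{16}$. The main term in Theorems \ref{thm:lower} and \ref{thm:lowerPi} is at least
\[
m:=\frac14\sqrt{c/\kappa}\;\frac{g+\sqrt{\re}}{\sqrt n}.
\]
Choose $C'$ so that the last error term is at most $m/3$. Since $g+\sqrt{\re}\ge\sqrt{C_0}$, a large $C_0$ makes $Kt/\sqrt n\le m/3$ as well. Finally choose $C_3$ so that both conditions on $n$ hold. \qed

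\section{Proof of Lemma \ref{lem:mom}: computation of moments}\label{app:mom}

Since $x^m/m!\le e^x-1$ for $x\ge0$ and $m\ge1$, we have $\E y_k^4\le2K^2$ and $\E y_k^8\le24K^4$.

Replacing $A$ by its symmetric part leaves $Y^\top AY$ unchanged and does not increase $\|A\|_F$. For symmetric $A$, $4$-wise independence gives
\[
\Var(Y^\top AY)=\sum_k(\E y_k^4-1)A_{kk}^2+2\sum_{k\ne l}A_{kl}^2\le2K^2\|A\|_F^2 .
\]

For \eqref{eq:m4} we use a standard count, which also appears in \cite[Lemma 2.2]{DLH}. Let $u$ be a unit vector. Expand $\E(u^\top Y)^8$, and group the terms by the partition of the eight factors according to equal indices. A partition with a singleton contributes $0$, by $8$-wise independence. Each of the other $715$ partitions contributes at most $24K^4$, by H\"older's inequality and the bound $\sum_k|u(k)|^m\le1$ for $m\ge2$.

Thus $\E(u^\top Y)^8\le(12K)^4$. By the Cauchy--Schwarz inequality, $u^\top Zv=(u^\top Y)(v^\top Y)-u^\top v$ has $L^4$ norm at most $12K+1\le13K$. \qed

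\end{document}
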